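\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\PCD}{\mathbf{PCD}}
\newcommand{\pcd}{\mathbf{pcd}}
\newcommand{\p}{\mathbf p}
\newcommand{\B}{\mathbf B}
\newcommand{\hoass}{\mathbf{hoass}}
\newcommand{\defo}{\mathbf{def}}
\newtheorem{Theorem}{THEOREM}[section]
\newtheorem{Claim}[Theorem]{CLAIM}

\title[The Grothendieck--Teichm\"uller action on $e_2$]{A short proof that the Grothendieck--Teichm\"uller Lie algebra acts faithfully on the operad of Gerstenhaber algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In Bar-Natan's description \cite{BN}, Drinfeld's Lie algebra $\grt$ \cite{D} consists of derivations of the operad of parenthesized chord diagrams. The chains of this operad are quasi-isomorphic to the operad $e_2$ of Gerstenhaber algebras. Hence $\grt$ maps to the cohomology of the deformation complex of $e_2$, and Tamarkin \cite{T} proved that this map is injective. We give a short proof of his theorem. The point is that {\em the action is already detected on the homotopy associative product, where a count of degrees settles the question.}

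Tamarkin restricts the action to the homotopy commutative operad and arrives at a Harrison complex of Chevalley--Eilenberg chains. To show that the higher exterior powers contribute nothing, he develops the homological algebra of functors on finite sets and surjections. We keep his idea of restricting to parenthesized permutations and projecting to the bar complex, and also his principle that tensor products do not contribute. But we use the homotopy associative operad, and we stay in the bar complex. Its terms are the tensor powers of one cosimplicial vector space which is zero in degrees $0$ and $1$, so the required vanishing follows from the Eilenberg--Zilber theorem. What is left comes down to $2^w\neq2$ for $w\geq2$. This replaces all of Section 6 of \cite{T}. The pentagon and hexagon equations are not needed.

Willwacher \cite{W} has since computed the whole degree zero cohomology by means of graph complexes, and Fresse \cite{F} has treated homotopy automorphisms in the different setting of Hopf operads. Restriction to the associative operad is studied in \cite{TW}, and also by Alm \cite{A}, who revisits Tamarkin's argument to map $\grt_1$ into a Hochschild-type cohomology. The cosimplicial structure below is the usual one on an operad with multiplication \cite{GV}. Lambrechts and Turchin \cite{LT} combine it with the Eilenberg--Zilber theorem in their work on long knots.

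Sections \ref{chords} and \ref{gerst} set up the statement, and Sections \ref{proof} and \ref{solve} contain the proof.

\section{Notations}

We work over a field $k$ of characteristic $0$. Complexes are graded homologically, with differential $\partial$ of degree $-1$; degree zero (co)homology is still written $H^0$. Operads are taken without operations of arity $0$. Adding them would change nothing in the proof.

\section{Chord diagrams and the Lie algebra $\grt$}\label{chords}

\subsection{The algebras $U(n)$}

\subsubsection{} For $n\geq0$, the Lie algebra $\g(n)$ has generators $t_{ij}=t_{ji}$, where $1\leq i\neq j\leq n$, and relations
$$
[t_{ij},t_{i'j'}]=0,\qquad [t_{ij},t_{ii'}+t_{ji'}]=0
$$
for pairwise distinct indices. We picture $t_{ij}$ as a chord between the strands $i$ and $j$, and give it {\em weight} $1$. Let $U(n)$ be the enveloping algebra, $\varepsilon$ its augmentation, and $I(n)=\ker\varepsilon$. These spaces and their tensor products are completed with respect to the weight, unless we say otherwise. Note that
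$$
I(0)=I(1)=0,\qquad U(2)=k[[t_{12}]].
$$

\subsubsection{} The algebras $U(n)$ form an operad. The algebra homomorphism $\circ_i:U(n)\otimes U(n')\to U(n+n'-1)$ replaces the strand $i$ by a block of $n'$ strands. A chord of the first factor ending on $i$ becomes the sum of the $n'$ corresponding chords ending in the block. The other chords of the first factor are renumbered, and the chords of the second factor are placed in the block.

\subsection{Parenthesized chord diagrams}

The objects of the category $\PCD(n)$ are the parenthesized permutations of $1,\dots,n$. Each space of morphisms is a copy of the coalgebra $U(n)$, and morphisms are composed by multiplication. With substitution on objects and $\circ_i$ on morphisms, these categories form an operad. Write $1_{xy}:x\to y$ for the morphism given by $1\in U(n)$. Set
$$
a=1_{(12)3,\,1(23)},\qquad \sigma=1_{(12),(21)},\qquad t=t_{12}\in{\rm End}((12)).
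$$

\subsection{The Lie algebra $\grt$}

An element $u\in\grt$ is a continuous derivation of the operad $\PCD$ which fixes the objects and is a coderivation on each space of morphisms. Thus $u$ commutes with permutations, and it obeys the Leibniz rule for composition and for the operations $\circ_i$. The dilation, which multiplies an element by its weight, is included. The next fact is standard \cite{BN}.

\begin{Claim}\label{determined}
We have $u(t)=\alpha t$ and $u(a)=\phi$, where $\alpha\in k$ and $\phi\in\g(3)$. If $\alpha=0$ and $\phi=0$, then $u=0$.
\end{Claim}

\begin{proof}
Since $u$ is a coderivation and kills identity morphisms, $u(t)$, $u(a)$ and $u(\sigma)$ are primitive. This gives the first assertion, and shows that $u(\sigma)=\lambda t_{12}$ for some $\lambda\in k$. The transposition takes $\sigma$ to $\sigma^{-1}$, so $0=u(\sigma^{-1}\sigma)=2\lambda t_{12}$ and $u(\sigma)=0$.

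It remains to see that $a^{\pm1}$, $\sigma$ and $t$ generate $\PCD$ topologically. Any two parenthesized permutations are joined by associativity and commutativity moves, which gives every $1_{xy}$. At an object containing $(ij)$, the chord $t_{ij}$ is obtained by inserting $t$ into an identity morphism.
\end{proof}

\subsection{Nerves}\label{nerves}

\subsubsection{} Let $\pcd(n)$ be the normalized chain complex of the nerve of $\PCD(n)$. In degree $0$ it is spanned by the objects. In degree $l\geq1$ it is spanned topologically by strings $[f_1|\cdots|f_l]$ of composable morphisms, modulo the strings containing an identity. Inner faces compose neighbours, and outer faces apply $\varepsilon$. The shuffle map makes $\pcd$ an operad of complexes. An element $u\in\grt$ acts on it by the derivation
$$
u[f_1|\cdots|f_l]=\sum_j[f_1|\cdots|u(f_j)|\cdots|f_l],
$$
which commutes with $\partial$.

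\subsubsection{} The strings of morphisms $1_{xy}$, together with the objects, span a suboperad $\p\subset\pcd$. It consists of the chains on groupoids having exactly one arrow between any two objects. Therefore $H_j(\p(n))=0$ for $j>0$.

\subsubsection{} Forgetting the objects defines a surjection $q:\pcd\to\B$ onto the operad of normalized bar complexes,
$$
\B_l(n)=(U(n)/k)^{\otimes l}\cong I(n)^{\otimes l}.
$$
It kills every string containing a morphism $1_{xy}$. Set $\mu=1\in\B_0(2)$.

\section{Gerstenhaber algebras}\label{gerst}

\subsection{Derivations}

Let $f:A\to A'$ be a morphism of operads of complexes. An {\em $f$-derivation} of degree $j$ is a family of equivariant linear maps $\theta:A(n)\to A'(n)$ of degree $j$ such that
$$
\theta(x\circ_iy)=\theta(x)\circ_if(y)+(-1)^{j|x|}f(x)\circ_i\theta(y).
$$
These form a complex $D(f)$, with differential $\theta\mapsto\partial\theta-(-1)^j\theta\partial$. For non-symmetric operads one omits equivariance.

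\subsection{The map $H^0(m)$}\label{defm}

Sending the product to $\mu$ and the bracket to $[t_{12}]$ defines a morphism $e_2\to\B$. This morphism and $q$ are quasi-isomorphisms \cite{T1,T}; we need this only to define the map in the theorem.

Let $Q\to e_2$ be a cofibrant resolution \cite{H}, for instance the Koszul resolution, and set $\defo(e_2)=D({\rm Id}_Q)$. Lift $Q\to e_2\to\B$ to a quasi-isomorphism $r:Q\to\pcd$. Composition with $r$ is a quasi-isomorphism $\defo(e_2)\to D(r)$. Transporting the action of $\grt$ from $\pcd$ to $Q$ gives the map
$$
H^0(m):\grt\to H^0(\defo(e_2))
$$
of \cite{T}. It sends $u$ to the class of a closed derivation $\tilde u$ of $Q$ such that $r\tilde u-ur$ is exact in $D(r)$.

\begin{Theorem}[Tamarkin]\label{main}
The map $H^0(m)$ is injective.
\end{Theorem}

\section{Proof of the theorem}\label{proof}

Fix $u\in\grt$ with $H^0(m)(u)=0$. By Claim \ref{determined}, it suffices to prove that $\alpha=0$ and $\phi=0$.

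\subsection{The homotopy}

\subsubsection{} By \ref{defm}, there is an $r$-derivation $\theta$ of degree $1$ such that
\begin{equation}\label{homotopy}
ur=\partial\theta+\theta\partial.
\end{equation}

\subsubsection{} We may assume that $r$ is surjective. Indeed, let $V$ be a copy of the graded spaces $\pcd(n)$, $n\geq2$, with their symmetric group actions. Adjoin freely to $Q$ the contractible complex $V\oplus\partial V$. This does not change the homology of $Q$ \cite{H}. Extend $r$ by the identity on $V$, and set $\theta(v)=0$ and $\theta(\partial v)=ur(v)$ for $v\in V$. Then (\ref{homotopy}) holds on the new generators, and hence everywhere.

\subsection{The number $\alpha$}

By (\ref{homotopy}), $u$ acts by zero on the homology of $\pcd$. The cycle $[t]\in\pcd_1(2)$ is not a boundary, because the boundaries in $\B_1(2)$ have no component of weight $1$. Since $u[t]=\alpha[t]$, we get $\alpha=0$.

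\subsection{Restriction to homotopy associative algebras}

\subsubsection{} Let $\hoass$ be the non-symmetric operad of homotopy associative algebras, with generators $m_n$ of degree $n-2$ (see \ref{hoass}). Define $c:\hoass\to\p$ as follows. Set $c(m_2)=(12)$ and $c(m_3)=[a]$; this respects the differential, since $\partial[a]=1(23)-(12)3$. For $n\geq4$ proceed by induction: $c(\partial m_n)$ is a cycle of positive degree in $\p(n)$, so we can choose $c(m_n)$ bounding it.

\begin{Claim}\label{values}
We have $qc(m_2)=\mu$ and $qc(m_n)=0$ for $n\geq3$. Moreover, $quc(m_3)=\phi$ and $quc(m_n)=0$ for $n\geq4$.
\end{Claim}

\begin{proof}
The values of $qc(m_2)$ and $quc(m_3)$ hold by definition. For $n\geq3$, the chain $c(m_n)$ is a combination of strings of $n-2$ morphisms $1_{xy}$, so $q$ kills it. The derivation $u$ alters one entry at a time. For $n\geq4$, each resulting string therefore still has an entry $1_{xy}$, and $q$ kills it too.
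\end{proof}

\subsubsection{} Lift $c$ to $\tilde c:\hoass\to Q$ with $r\tilde c=c$ (see \ref{lift}). Then $\xi=q\theta\tilde c$ is a $qc$-derivation of degree $1$, and (\ref{homotopy}) gives
\begin{equation}\label{restricted}
quc=\partial\xi+\xi\partial.
\end{equation}
Set $x_n=\xi(m_n)\in\B_{n-1}(n)$. Define $\delta:\B_l(n)\to\B_l(n+1)$ by
\begin{equation}\label{delta}
\delta x=\mu\circ_2x+\sum_{i=1}^n(-1)^i\,x\circ_i\mu+(-1)^{n+1}\mu\circ_1x.
\end{equation}
It commutes with $\partial$, because $\mu$ is a cycle of degree $0$.

By Claim \ref{values}, $\xi$ kills any composite of two generators of arity at least $3$. Hence formulas (\ref{dm3}) and (\ref{dmn}) of the Appendix give $\xi(\partial m_{n+1})=\delta x_n$ for every $n\geq2$.

\subsection{Recapitulation}

Evaluate (\ref{restricted}) on $m_3,m_4,\dots$ and use Claim \ref{values}. We obtain elements $x_n\in I(n)^{\otimes(n-1)}$, $n\geq2$, such that
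\begin{equation}\label{system}
\delta x_2+\partial x_3=\phi,\qquad\quad \delta x_n+\partial x_{n+1}=0\quad(n\geq3).
\end{equation}
We must show that these equations force the Lie element $\phi$ to vanish.

\section{Solving the equations}\label{solve}

Both $\partial$ and $\delta$ preserve the weight. We may thus assume that $\phi$ and all the $x_n$ are homogeneous of one weight $w\geq1$, and use uncompleted spaces from now on. Every tensor factor has positive weight, so $x_n=0$ for $n>w+1$.

\subsection{The cosimplicial structure}

Let a non-decreasing map $f:\{0,\dots,n\}\to\{0,\dots,n'\}$ act by the homomorphism $U(n)\to U(n')$ which replaces the strand $i$ by the strands $f(i-1)+1,\dots,f(i)$:
$$
t_{ij}\mapsto\sum_{f(i-1)<i'\leq f(i)}\ \sum_{f(j-1)<j'\leq f(j)}t_{i'j'}.
$$
This is compatible with composition of maps, so $I=I(\bullet)$ is a cosimplicial vector space. Its cofaces $d^0,\dots,d^{n+1}$ add a strand on the left, double one of the $n$ strands, or add a strand on the right.

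Since $\mu$ has degree $0$, the $n+2$ compositions in (\ref{delta}) are these cofaces, applied to all tensor factors at once. Therefore $(\B_l(\bullet),\delta)$ is the cochain complex $C(I^{\otimes l})$ of the cosimplicial vector space $I^{\otimes l}$.

\begin{Claim}\label{vanishing}
Let $l\geq2$. If $x\in\B_l(l+1)$ and $\delta x=0$, then $x=\delta y$ for some $y\in\B_l(l)$.
\end{Claim}

\begin{proof}
By the Eilenberg--Zilber theorem (see \ref{EZ}), $C(I^{\otimes l})$ has the same cohomology as $C(I)^{\otimes l}$. As $I(0)=I(1)=0$, the latter complex is zero in degrees below $2l$. Finally, $l+1<2l$.
\end{proof}

\subsection{Elimination of $x_3,x_4,\dots$}

Suppose that $N\geq3$ and that $x_n=0$ for all $n>N$. Then $\delta x_N=0$. By Claim \ref{vanishing} with $l=N-1$, we have $x_N=\delta y$, and we may take $y$ of weight $w$. Replace $x_N$ by $0$ and $x_{N-1}$ by $x_{N-1}+\partial y$. The equations (\ref{system}) remain true, because $\delta\partial y=\partial x_N$ and $\partial\partial y=0$.

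After finitely many such steps only $x_2$ is left, and $\phi=\delta x_2$.

\subsection{End of the proof}

The element $x_2\in I(2)$ has weight $w$, so $x_2=\lambda t_{12}^w$ with $\lambda\in k$. Hence
$$
\phi=\lambda\big(t_{23}^w-(t_{13}+t_{23})^w+(t_{12}+t_{13})^w-t_{12}^w\big).
$$
If $w=1$, the right hand side is zero. If $w\geq2$, then $\phi\in\g(3)$ is a sum of commutators, so it is killed by the algebra homomorphism
$$
U(3)\to k,\qquad t_{12}\mapsto1,\quad t_{13}\mapsto1,\quad t_{23}\mapsto0.
$$
This gives $\lambda(2^w-2)=0$, whence $\lambda=0$. In both cases $\phi=0$, and Theorem \ref{main} is proved. \qed

\section{Appendix}

\subsection{The operad $\hoass$}\label{hoass}

\subsubsection{} This is the free non-symmetric operad on generators $m_n$, $n\geq2$, of arity $n$ and degree $n-2$, with the differential
$$
\partial m_n=\sum_{s=2}^{n-1}\ \sum_{i=1}^{n-s+1}(-1)^{i+s(n-s-i+1)}\,m_{n-s+1}\circ_im_s
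$$
(see \cite[Section 9.2]{LV}, up to the overall sign of $\partial$). In particular,
\begin{equation}\label{dm3}
\partial m_3=m_2\circ_2m_2-m_2\circ_1m_2,
\end{equation}
and for $n\geq3$
\begin{equation}\label{dmn}
\partial m_{n+1}=m_2\circ_2m_n+\sum_{i=1}^n(-1)^im_n\circ_im_2+(-1)^{n+1}m_2\circ_1m_n+\cdots,
\end{equation}
where the omitted terms are composites of two generators of arity at least $3$.

\subsubsection{Lifting}\label{lift}

A morphism $c$ from $\hoass$ lifts through any surjective quasi-isomorphism $r$. Suppose that $\tilde c$ is defined on $m_2,\dots,m_{n-1}$, and choose $z$ with $r(z)=c(m_n)$. Then $\partial z-\tilde c(\partial m_n)$ is a cycle in the acyclic complex $\ker r$, so it equals $\partial z'$ with $z'\in\ker r$. Set $\tilde c(m_n)=z-z'$.

\subsection{The Eilenberg--Zilber theorem}\label{EZ}

For a cosimplicial vector space $V$, let $C(V)$ be the complex $V(0)\to V(1)\to\cdots$ with differential $\sum_i(-1)^id^i$. Let $V\otimes W$ denote the cosimplicial vector space $n\mapsto V(n)\otimes W(n)$. The theorem says that $C(V\otimes W)$ and $C(V)\otimes C(W)$ have naturally isomorphic cohomology. This is \cite[Theorem 8.5.1]{We}, applied in the opposite of the category of vector spaces. In our case every weight component is finite-dimensional in each degree, so it is also the linear dual of the usual simplicial statement.

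\end{document}
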